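# The growth of ramification in semisimple $p$-adic Galois representations

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Fix a global field $L$, a prime $p$ other than its characteristic, and a finite extension $K$ of $\mathbf{Q}_p$ with ring of integers $\mathcal{O}$. Ramakrishna [R] showed that a continuous, semisimple representation

$$\rho : G_L \to GL_m(\mathcal{O})$$

can be ramified at infinitely many places. Khare and Rajan [KR] proved that these places have density zero, and asked whether they are finite in number when $\rho$ belongs to a compatible pair. Khare, Larsen and Ramakrishna [KLR] then constructed infinitely ramified representations of $G_{\mathbf{Q}}$ whose Frobenius polynomials are integral and pure on a set of primes of density one, as well as pairs that are compatible on such a set. So rationality alone does not force finite ramification. We show that over a function field it does, in every dimension, provided the ramification sets in slowly enough.

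Let $S_n$ be the finite set of places ramified in $\rho$ mod $p^n$, and put

$$d_n=\sum_{v\in S_n}\deg v ,$$

where for a number field $\deg v$ means $\log Nv$. The *depth* $n_v$ of a ramified place $v$ is the largest $n\ge 0$ with $v\notin S_n$.

Let $L$ be a function field with field of constants $\mathbf{F}_q$. At all but finitely many places $v$ inertia acts unipotently (Lemma 1). Hence the characteristic polynomial $P_v$ of a geometric Frobenius $\mathrm{Fr}_v$ is well defined, whether or not $v$ ramifies. We call $\rho$ *real and moderate* if there are a totally real number field $E\subset\overline{\mathbf{Q}}_p$ and an integer $C\ge1$ such that, for all but finitely many $v$:

1. $P_v$ has coefficients in $E$;
2. for each root $\alpha$ of $P_v$, the number $C^{\deg v}\alpha$ is an algebraic integer, and all complex conjugates of $\alpha$ have absolute value at most $C^{\deg v}$.

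No purity is assumed.

**Theorem 1** *Let $L$ be a function field, and let $\rho$ be continuous, semisimple, real and moderate. There is a constant $A$ such that every ramified place $v$ satisfies*

$$n_v\le A\,(d_{n_v}+\deg v).$$

*In particular, if $d_n=o(n)$, then $\rho$ is finitely ramified.*

This gives an affirmative answer to the function field form of the question of [KR], under a growth condition on just one member of the pair.

**Corollary 1** *Let $L$ be a function field, and let $\rho$ be continuous, semisimple, real and moderate, with $d_n=o(n)$. If $m=2$, conditions 1 and 2 are needed only at the places unramified in $\rho$. Let $\rho'$ be a continuous, semisimple $p'$-adic representation, with $p'\nmid q$. Suppose that $\rho$ and $\rho'$ have the same Frobenius polynomial, lying in $\mathbf{Q}[T]$, at all but finitely many of the places where both are unramified. Then $\rho$ and $\rho'$ are both finitely ramified.*

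Without any rationality a weaker statement survives, and it separates function fields from $\mathbf{Q}$.

**Theorem 2** *(a) Let $L$ be a function field. There is a nondecreasing unbounded function $h$, depending only on $L$ and $p$, such that every continuous, semisimple $\rho$, of any dimension, with $d_n\le h(n)$ for all large $n$ is finitely ramified.*

*(b) Let $p\ge 17$, $p\ne 23, 691$. For every nondecreasing unbounded function $h$ there is an infinitely ramified $\rho:G_{\mathbf{Q}}\to GL_2(\mathbf{Z}_p)$ with open image such that $d_n\le h(n)$ for all large $n$.*

The proof of Theorem 1 combines two classical ideas. The first is Dwork's [Dw], of playing $p$-adic congruences for the coefficients of an Euler product against their archimedean size. The second is Deligne's use of even tensor powers, exterior powers and determinantal weights [D1, 1.3 and 1.5]. Deligne's argument rests on a cohomological expression for the $L$-function, which we do not have for an infinitely ramified representation. We use its reduction mod $p^n$ instead, and a finite range of coefficients. Theorem 2(a) comes from Lafforgue's theorem [L], and Theorem 2(b) from Ramakrishna's method. The tension between purity and ramification that underlies the paper is also used in [KRa].

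Theorem 1 falls short of the setting of [KR] in two respects: it needs a growth condition, and it concerns function fields only. We leave the following open.

**Question 1** *Does Theorem 1 have an analogue, possibly with a slower rate of growth, for representations of arbitrary dimension over arbitrary number fields?*

## 2 Proof of Theorem 1

### 2.1

Let $X/\mathbf{F}_q$ be the smooth projective curve with function field $L$, and let $g$ be its genus. Put $q_v=q^{\deg v}$, and let $G_L^{\rm geo}$ be the absolute Galois group of $L\overline{\mathbf{F}}_q$. We fix a complex embedding of the field of algebraic numbers in $\overline{\mathbf{Q}}_p$, and use it to take signs and absolute values. Enlarging $K$ does not change the sets $S_n$.

The theorem will follow from the next statement, applied to suitable tensor constructions on $\rho$. In it, $S_n$ and $d_n$ refer to $W$.

**Proposition 1** *Let $W$ be a continuous, real and moderate representation of $G_L$ on a free $\mathcal{O}$-module of rank $r$. Assume that:*

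- *$\mathrm{tr}(\mathrm{Fr}_u^k\,|\,W)\ge0$ for all $k\ge1$ and all but finitely many places $u$;*
- *the eigenvalues of the geometric Frobenius of $\mathbf{F}_q$ on the $G_L^{\rm geo}$-coinvariants of $W\otimes K$ are algebraic, of absolute value at most a positive number $B$.*

*Then there are a finite set $\Sigma_0$ and a constant $A$ with the following property. If $v\notin\Sigma_0\cup S_n$ and $\mathrm{Fr}_v$ has an eigenvalue on $W$ of absolute value at least $(q^2B)^{\deg v}$, then $n\le A(d_n+\deg v)$.*

### 2.2 Tame inertia

The following lemma is Grothendieck's monodromy argument. Compare [KR, 2.3].

**Lemma 1** *Let $\rho$ be any continuous representation into $GL_m(\mathcal{O})$, and let $v\notin S_2$. Then the inertia group $I_v$ acts unipotently. If it acts nontrivially, then two eigenvalues of $\rho(\mathrm{Fr}_v)$ have ratio $q_v$.*

**Proof:** The group $\rho(I_v)$ lies in $1+p^2M_m(\mathcal{O})$, so it is pro-$p$. It is therefore topologically generated by the image $\exp N$ of a generator of tame inertia. The tame relation gives

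$$\rho(\mathrm{Fr}_v)^{-1}N\rho(\mathrm{Fr}_v)=q_vN .$$

Thus $N$ is nilpotent, and it maps the generalised $\alpha$-eigenspace of Frobenius into the generalised $\alpha/q_v$-eigenspace. Both assertions follow. $\square$

In particular, a continuous character of the Galois group of a function field, with values in $\mathcal{O}^*$, is finitely ramified. By class field theory it has finite order on the geometric subgroup [D1, 1.3.4].

### 2.3 Reduction to determinants of finite order

For $b\in\mathcal{O}^*$, let $b^{\deg}$ be the character of $\mathrm{Gal}(\overline{\mathbf{F}}_q/\mathbf{F}_q)$ that sends the geometric Frobenius to $b$. By the last remark, after enlarging $K$ we can write

$$\rho\otimes K=\bigoplus_i V_i,\qquad V_i=b_i^{\deg}\otimes V_i^0 ,$$

where $V_i^0$ is absolutely irreducible, of dimension $m_i$, with determinant of finite order. For a place $u\notin S_2$ we have

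$$\det(\mathrm{Fr}_u\,|\,V_i)=(\text{a root of unity})\cdot b_i^{\,m_i\deg u}. \tag{1}$$

The left side is a product of roots of $P_u$, so each $b_i$ is algebraic.

**Lemma 2** *Let $G$ and $H$ be the Zariski closures of the images of $G_L$ and $G_L^{\rm geo}$ in $GL(\bigoplus_i V_i^0)$. Then $G/H$ is finite.*

**Proof:** The group $G$ is reductive, $H$ is normal in it, and $G/H$ is commutative. Let $L'/L$ be the finite extension such that $G_{L'}$ is the preimage of the identity component $G^0$. By the remark after Lemma 1, the geometric subgroup of $G_{L'}$ has finite image in the torus $G^0/[G^0,G^0]$. Hence $H^0\subset[G^0,G^0]$, and the connected centre $Z$ of $G^0$ meets $H$ in a finite group.

For $x\in G$, the morphism $z\mapsto xzx^{-1}z^{-1}$ sends the connected group $Z$ into $Z\cap H$, so it is trivial. Thus $Z$ is central in $G$, and acts by scalars on each $V_i^0$. Since the determinants have finite order, $Z=1$. Therefore $G^0=[G^0,G^0]\subset H$. $\square$

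### 2.4 Euler products modulo $p^n$

Let $W$ be as in Proposition 1. Write $Y$ for the $G_L^{\rm geo}$-coinvariants of $W$, twisted by $\mathcal{O}(-1)$, and put

$$Q(T)=\det(1-T\,\mathrm{Fr}\,|\,Y\otimes K).$$

This polynomial has degree at most $r$. Its reciprocal roots are algebraic, of absolute value at most $M:=qB$. For a finite set of places $\Sigma\supset S_2$ put

$$Z_\Sigma(T)=\prod_{u\notin\Sigma}\det(1-T^{\deg u}\mathrm{Fr}_u\,|\,W)^{-1}\in\mathcal{O}[[T]].$$

The product includes the ramified places outside $\Sigma$, each with a factor of full degree.

**Lemma 3** *There are integers $c,c'\ge 0$, depending only on $W$, with the following property. If $n>c$ and $\Sigma$ is a nonempty finite set containing $S_2\cup S_n$, then $Q(T)Z_\Sigma(T)$ is congruent mod $p^{n-c}$ to a polynomial of degree at most $r\deg\Sigma+c'$.*

**Proof:** The module $W/p^n$ defines a lisse sheaf on the affine curve $U=X-\Sigma$, and the $L$-function of this sheaf is $Z_\Sigma$ mod $p^n$. By [D2, Théorème 2.2], this $L$-function is the inverse of the determinant of $1-T\,\mathrm{Fr}$ on the perfect complex $R\Gamma_c(U_{\overline{\mathbf{F}}_q},W/p^n)$ of $\mathcal{O}/p^n$-modules.

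Let $\overline W$ be the reduction of $W$ modulo the maximal ideal. Its compactly supported cohomology lies in degrees 1 and 2, with dimensions $h^1$ and $h^2$, say. So the complex is represented by a map $\partial:M^1\to M^2$ of free modules of ranks $h^1$ and $h^2$. The cokernel of $\partial$ is $Y/p^nY$, and $h^2\le r$ is the minimal number of generators of $Y$. The Grothendieck–Ogg–Shafarevich formula [Ray] gives

$$h^1-h^2=r(2g-2+\deg\Sigma)+\mathrm{Sw}(\overline W).$$

The total Swan conductor of $\overline W$ does not depend on $\Sigma$, so $h^1\le r\deg\Sigma+c'$ for a constant $c'$.

Choose, independently of $n$, a surjection $P=\mathcal{O}^{h^2}\to Y$ with kernel $P'$, and an endomorphism $\varphi$ of $P$ lifting Frobenius. Then

$$\det(1-T\varphi\,|\,P)=Q(T)\det(1-T\varphi\,|\,P').$$

Let $p^c$ kill the torsion of $Y$. Then $P'\cap p^nP\subset p^{n-c}P'$.

Both $M^2$ and $P/p^nP$ are projective covers of $Y/p^nY$, so we may identify them. Represent Frobenius by a chain map $(F_1,F_2)$. Since $F_2-\varphi$ takes values in $\partial M^1$, a homotopy makes $F_2=\varphi$. We obtain

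$$Z_\Sigma(T)\equiv\frac{\det(1-TF_1)}{\det(1-T\varphi\,|\,P)}\pmod{p^n}.$$

The image of $\partial$ is $P'/(P'\cap p^nP)$. Hence $\partial$ induces an equivariant surjection

$$M^1/p^{n-c}M^1\to P'/p^{n-c}P'$$

of free $\mathcal{O}/p^{n-c}$-modules. Its kernel is free, of rank at most $h^1$. Modulo $p^{n-c}$, the series $QZ_\Sigma$ is the determinant of $1-TF_1$ on this kernel. $\square$

### 2.5 Proof of the proposition

Let $\Sigma_0$ be a nonempty finite set containing $S_2$ and all the places excepted in the hypotheses on $W$. Let $v$ and $n$ be as in the proposition. We may assume $n>c$. Put

$$\Sigma=\Sigma_0\cup S_n,\qquad D=r\deg\Sigma+c',\qquad Z_\Sigma=\sum_j a_jT^j,\qquad QZ_\Sigma=\sum_j c_jT^j .$$

All constants below are independent of $n$ and $v$.

*Vanishing of coefficients.* The $c_j$ lie in the number field $E'$ generated by $E$ and the coefficients of $Q$. After replacing $C$ by a multiple, each $C^jc_j$ is an algebraic integer. Every conjugate of $Z_\Sigma$ is majorised coefficientwise by $\zeta_X(CT)^r$, where $\zeta_X$ is the zeta function of $X$. So there is a constant $\Lambda>1$ such that all conjugates of $C^jc_j$ have absolute value at most $\Lambda^j$.

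For $j>D$, Lemma 3 shows that the norm of $C^jc_j$ from $E'$ to $\mathbf{Q}$ is divisible by $p^{n-c}$. Therefore

$$c_j=0\quad\text{for}\quad D<j<J:=\frac{(n-c)\log p}{[E':\mathbf{Q}]\log\Lambda}. \tag{2}$$

*An upper bound.* The coefficient of $T^i$ in $1/Q$ has absolute value at most $(i+1)^rM^i$. Put $\Lambda_1=2\max(1,\Lambda/M)$. Multiplying $\sum c_jT^j$ by $1/Q$ and using (2), we get

$$|a_j|\le \Lambda_1^D\,(j+1)^rM^j\qquad\text{for } j<J. \tag{3}$$

*A lower bound.* We have

$$\log Z_\Sigma=\sum_{u\notin\Sigma}\ \sum_{k\ge1}\mathrm{tr}(\mathrm{Fr}_u^k\,|\,W)\,\frac{T^{k\deg u}}{k},$$

and every term is nonnegative. Since $v\notin\Sigma$, it follows that

$$a_{k\deg v}\ge \frac1k\,\mathrm{tr}(\mathrm{Fr}_v^k\,|\,W). \tag{4}$$

By Newton's identities and compactness, there is a constant $\kappa>0$ such that any complex numbers $z_1,\dots,z_r$ with $\max|z_i|=1$ satisfy

$$\max_{1\le t\le r}|z_1^t+\cdots+z_r^t|\ge\kappa .$$

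This is the simplest form of Turán's power sum inequality.

Choose $A_1$ so large that $\kappa q^j>\Lambda_1^{x}(j+1)^{r+1}$ whenever $x\ge 1$ and $j\ge A_1x$. Let $k_0$ be the least integer with $k_0\deg v\ge A_1D$. Apply the power sum inequality to the $k_0$-th powers of the eigenvalues of $\mathrm{Fr}_v$, suitably rescaled. By hypothesis, the largest eigenvalue has absolute value at least $(qM)^{\deg v}$. We find $k\in\{k_0,2k_0,\dots,rk_0\}$ such that, with $j=k\deg v$,

$$\mathrm{tr}(\mathrm{Fr}_v^k\,|\,W)\ge\kappa\,(qM)^{j},\qquad A_1D\le j\le r(A_1D+\deg v).$$

If $j<J$, then (3) and (4) give $\kappa q^j\le\Lambda_1^D(j+1)^{r+1}$, contrary to the choice of $A_1$. Hence $J\le r(A_1D+\deg v)$. Since $D\le r(d_n+\deg\Sigma_0)+c'$, this proves the proposition. $\square$

### 2.6 The $GL_2$ case

It may help to see first how the proposition is used in the simplest situation. Suppose that $\rho$ is absolutely irreducible, real and moderate, of dimension two, with determinant $q^{\deg}$. Take $W=\rho^{\otimes4}$. Its traces are fourth powers of real numbers, and Lemma 2 allows us to take $B=q^2$.

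At a ramified place $v\notin S_2$, Lemma 1 shows that the eigenvalues of Frobenius are $\pm q_v$ and $\pm1$. So $W$ has the eigenvalue $q_v^4=(q^2B)^{\deg v}$, and the proposition with $n=n_v$ gives the theorem.

### 2.7 The general case

Any finite set of ramified places can be absorbed into the constant $A$. So let $v\notin S_2$ be a ramified place at which conditions 1 and 2 hold.

The place $v$ ramifies in some $V_i$, and by Lemma 1 two eigenvalues of $\mathrm{Fr}_v$ on $V_i$ have ratio $q_v$. Let $\alpha$ be an eigenvalue on $V_i$ of largest absolute value. The product of all $m_i$ eigenvalues has absolute value at most $|\alpha|^{m_i}/q_v$. By (1),

$$|\alpha|\ge (q^{1/m}|b_i|)^{\deg v}. \tag{5}$$

Let $I$ be the set of indices $j$ with $|b_j|>|b_i|$, and put

$$s=1+\sum_{j\in I}m_j,\qquad \beta=|b_i|\prod_{j\in I}|b_j|^{m_j},\qquad W=(\wedge^s\rho)^{\otimes 2m},\qquad B=\beta^{2m}.$$

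We check the hypotheses of Proposition 1.

The representation $W$ is real and moderate because $\rho$ is. Its traces on powers of Frobenius are $2m$-th powers of real numbers, hence nonnegative.

The number $\beta$ is the product of the $s$ largest of the $|b_j|$, each counted $m_j$ times. So $W\otimes K$ is a direct sum of representations $b^{\deg}\otimes W'$, where $b$ is a monomial in the $b_j$ with $|b|\le B$, and $W'$ is an algebraic representation of the group $G$ of Lemma 2. By that lemma, Frobenius acts with finite order on the $G_L^{\rm geo}$-coinvariants of each $W'$. This gives the second hypothesis.

Finally, $\alpha\prod_{j\in I}\det(\mathrm{Fr}_v\,|\,V_j)$ is an eigenvalue of $\mathrm{Fr}_v$ on $\wedge^s\rho$. By (1) and (5), its $2m$-th power has absolute value at least $(q^2B)^{\deg v}$.

A place unramified in $\rho$ mod $p^n$ is unramified in $W$ mod $p^n$. The pair $(W,B)$ depends only on $i$, so only finitely many pairs occur. Proposition 1 with $n=n_v$ now gives $n_v\le A(d_{n_v}+\deg v)$ for all but finitely many ramified $v$, and hence for all of them after increasing $A$.

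Since $v\in S_{n_v+1}-S_{n_v}$, we get $d_{n_v+1}\ge n_v/A$. If $\rho$ is infinitely ramified, the depths are unbounded, because each $S_n$ is finite. Then $\limsup d_n/n\ge 1/A$. This completes the proof of Theorem 1. $\square$

### 2.8 Compatible pairs

We prove Corollary 1. Suppose first that $m=2$ and that conditions 1 and 2 are known only at unramified places. We apply Theorem 1 to the semisimple representation $\mathrm{ad}\,\rho$.

At an unramified place $u$, its eigenvalues are $1$, $1$, $\alpha^2/\delta$ and $\alpha'^2/\delta$, where $\alpha,\alpha'$ are the roots of $P_u$ and $\delta=\alpha\alpha'$. By 2.3, $\delta$ is a root of unity times $b^{\deg u}$ for a fixed algebraic number $b$. At a ramified place $v\notin S_2$, its eigenvalues are $1,1,q_v,q_v^{-1}$. So $\mathrm{ad}\,\rho$ is real and moderate, and it is finitely ramified. The adjoint representation detects nontrivial unipotent elements, so $\rho$ is finitely ramified too.

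Thus in all cases $\rho$ is finitely ramified. We use Lafforgue's theorem [L, Théorème VII.6]: an irreducible lisse sheaf on a smooth curve over $\mathbf{F}_q$, with determinant of finite order, is pure of weight zero and has a $p'$-adic companion for every $p'\nmid q$.

Identify the fields of algebraic numbers in $\overline{\mathbf{Q}}_p$ and $\overline{\mathbf{Q}}_{p'}$, and let $V_i'$ be the companion of $V_i^0$. By (1), a power of $b_i$ is a product of Frobenius eigenvalues of $\rho'$, so $b_i$ is a $p'$-adic unit. Hence

$$\rho''=\bigoplus_i b_i^{\deg}\otimes V_i'$$

is a finitely ramified, semisimple $p'$-adic representation of $G_L$. It has the same Frobenius polynomials as $\rho'$ at all but finitely many of the places unramified in $\rho'$. These places have density one, by the function field case of the theorem of [KR]. The Cebotarev density theorem gives $\rho'\simeq\rho''$. $\square$

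## 3 Proof of Theorem 2

### 3.1 Function fields

If a semisimple $\rho$ is infinitely ramified, then after enlarging $K$ so is one of its absolutely irreducible summands. For the induced lattice, the sets $S_n$ of this summand are contained in those of $\rho$. So it is enough to treat absolutely irreducible $\rho$.

Call a continuous $\theta:G_L\to GL_m(\mathcal{O}/p^{e})$, with $e\ge2$, a *seed* if the $\mathcal{O}$-span of its image contains $p^{e-1}M_m(\mathcal{O}/p^e)$. Every absolutely irreducible $\rho$ reduces to a seed. By Nakayama's lemma, every lift of a seed to $GL_m(\mathcal{O})$ is absolutely irreducible. As $K$, $m$ and $e$ vary, there are only countably many seeds $\theta_1,\theta_2,\dots$.

**Lemma 4** *For each seed $\theta$ and integer $d$ there is an integer $N(\theta,d)$ with the following property. If $\rho$ lifts $\theta$ and $v$ is a ramified place with $d_{n_v}+\deg v\le d$, then $n_v<N(\theta,d)$.*

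**Proof:** Suppose not. There are only finitely many possibilities for the pair $(S_{n_v},v)$, so one pair $(S,v)$ occurs with arbitrarily large depth. By Lemma 1, for every $n\ge e$ there is then a lift $\theta'$ of $\theta$ to $GL_m(\mathcal{O}/p^n)$ that is unramified outside $S$ and satisfies

$$\det\bigl(q_v-\mathrm{ad}\,\theta'(\mathrm{Fr}_v)\bigr)=0 .$$

For each $n$ these lifts form a finite set. Indeed, each cuts out a Galois $p$-extension of the splitting field of $\theta$, of bounded degree and unramified outside $S$. Since $p\nmid q$, class field theory allows only finitely many such extensions.

The inverse limit of these finite sets is nonempty. It gives an absolutely irreducible representation, unramified outside $S$, in which two eigenvalues of $\mathrm{Fr}_v$ have ratio $q_v$. A twist of it has determinant of finite order, and is therefore pure by Lafforgue's theorem. This is a contradiction. $\square$

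Choose a strictly increasing sequence $N(d)\ge\max_{i\le d}N(\theta_i,d)$. Let $h(n)$ be the largest $d\ge1$ with $N(d)<n$, or $0$ if there is none. This function is nondecreasing and unbounded.

Suppose that $\rho$ lifts $\theta_i$, is infinitely ramified, and has $d_n\le h(n)$ for large $n$. Take a ramified place $v$ of large depth, and put $d=h(n_v+1)$. Then $d\ge i$ and $d_{n_v}+\deg v\le d_{n_v+1}\le d$. Lemma 4 and the definition of $h$ give $n_v<N(d)<n_v+1$, which is impossible. This proves (a).

### 3.2 The rational numbers

Let $\bar\rho$ be the mod $p$ representation attached to Ramanujan's $\Delta$. For our primes $p$, its image contains $SL_2(\mathbf{F}_p)$ by [SD], and $H^2(G_{\{p,\infty\}},\mathrm{ad}\,\bar\rho)=0$ by [W]. We consider deformations whose determinant is the 11th power of the cyclotomic character. Any such lift to $\mathbf{Z}_p$ has open image [S, IV-23].

Following [KLR, 2.1], call a prime $\ell\ne p$ *nice* if $\ell\not\equiv\pm1 \pmod p$ and the eigenvalues of the arithmetic Frobenius in $\bar\rho$ have ratio $\ell$. The local versal ring at a nice prime is $\mathbf{Z}_p[[a_\ell,b_\ell]]/(a_\ell b_\ell)$. Here $a_\ell=0$ says that the ratio is exactly $\ell$, and on this locus a generator of tame inertia acts by $\left(\begin{smallmatrix}1&b_\ell\\0&1\end{smallmatrix}\right)$.

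For a finite set $\mathcal{N}$ of nice primes, let $R_{\mathcal N}$ classify the deformations that are unramified outside $\mathcal{N}\cup\{p,\infty\}$ and have $a_\ell=0$ for all $\ell\in\mathcal{N}$. All the local conditions are unobstructed. At $p$ this follows from the vanishing of the global $H^2$ and the Poitou–Tate sequence. By the Greenberg–Wiles formula, the dimension of the tangent space of $R_{\mathcal N}$ exceeds that of the dual Selmer group by 2. When the dual Selmer group vanishes, the ring is smooth (see [T, Section 1]). Hence

$$R_{\mathcal N}\simeq\mathbf{Z}_p[[x,y]]\quad\text{whenever its tangent space has dimension at most } 2. \tag{6}$$

This applies to $\mathcal{N}=\emptyset$.

Suppose that $R_{\mathcal N}\simeq\mathbf{Z}_p[[x,y]]$, and that we are given a $\mathbf{Z}_p$-point $\rho$ of it and an integer $n\ge1$. Choose a nonzero tangent vector $f$. By [KLR, Fact 6], there is a nice prime $\ell\notin\mathcal{N}$ such that $a_\ell(\rho)\equiv0\pmod{p^n}$ and $f$ restricts nontrivially at $\ell$.

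The second condition says that $a_\ell\in R_{\mathcal N}$ has nonzero linear term mod $p$. So $R_{\mathcal N}/(a_\ell)\simeq\mathbf{Z}_p[[z]]$. By Hensel's lemma, this quotient has a point $z=z_0$ congruent to $\rho$ mod $p^n$. Now

$$R_{\mathcal{N}\cup\{\ell\}}/(b_\ell)=R_{\mathcal N}/(a_\ell).$$

So the tangent space of $R_{\mathcal{N}\cup\{\ell\}}$ has dimension at most 2, and (6) gives $R_{\mathcal{N}\cup\{\ell\}}\simeq\mathbf{Z}_p[[z,b_\ell]]$. For any $N\ge n$, the point $(z,b_\ell)=(z_0,p^N)$ is a representation congruent to $\rho$ mod $p^n$ in which $\ell$ is ramified with depth exactly $N$.

The depth $N$ is chosen after the prime $\ell$. Iterating, we obtain primes $\ell_1,\ell_2,\dots$, depths $N_1<N_2<\cdots$ and representations $\rho^{(i)}$ such that

$$\rho^{(i+1)}\equiv\rho^{(i)}\pmod{p^{N_i+1}},\qquad h(N_i)\ge\log(p\,\ell_1\cdots\ell_i).$$

The limit is ramified at every $\ell_i$, with depth $N_i$. For $N_i<n\le N_{i+1}$, it has $S_n\subset\{p,\ell_1,\dots,\ell_i\}$, and so $d_n\le h(N_i)\le h(n)$. This proves (b). $\square$

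**Remarks:**

- If the series $\sum \deg v/n_v$, taken over the ramified places of positive depth, converges, then $d_n=o(n)$. So this series diverges for every infinitely ramified representation satisfying the hypotheses of Theorem 1.

- We do not know whether the linear rate in Theorem 1 is best possible. The proof stops there because the polynomial of Lemma 3 has degree of order $d_n$, while a congruence mod $p^n$ determines only the first $O(n)$ coefficients of the Euler product.

- When $m\geq 3$, the proof uses conditions 1 and 2 at the ramified places as well, since their Euler factors occur in $Z_\Sigma$. We have not been able to remove this.
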